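\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\ang}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Minimal polynomials and maximal ideals]
{Minimal polynomials of simple modules and generators of maximal ideals
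of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal polynomial of every simple module of a complex
semisimple Lie algebra with respect to every irreducible finite dimensional
representation. For a suitable representation this polynomial separates the
primitive ideals with a given infinitesimal character, and it gives explicit
generators of every maximal ideal, in particular of every unipotent ideal.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be the complexified Lie algebra of a real semisimple Lie group.
The annihilator in $U(\g)$ of an irreducible admissible representation is a
primitive ideal, and its elements are differential equations satisfied in every
realization of the representation. For a fixed infinitesimal character, the
smallest representations have a maximal ideal as annihilator. The ideals attached
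to unipotent representations are of this kind (\cite{BV}, \cite{LMM}, \cite{MM}).
Primitive ideals are classified by Kazhdan--Lusztig cells, but the classification
does not write the equations down.

A finite dimensional representation $\pi$ of $\g$ defines a square matrix $F_\pi$
of size $\dim\pi$ with entries in $\g$. The {\it minimal polynomial\/}
$q_{\pi,M}(x)$ of a $\g$-module $M$ is the monic polynomial of least degree such
that all entries of $q_{\pi,M}(F_\pi)$ kill $M$. If $M$ has infinitesimal
character $\chi_\lambda$, we obtain a two-sided ideal
\begin{equation}\label{eq:ideal}
 I_\pi(M)=\sum_{i,j}U(\g)\,q_{\pi,M}(F_\pi)_{ij}+U(\g)\Ker\chi_\lambda
 \subset\Ann M.
\end{equation}
There are two problems: to compute $q_{\pi,M}$, and to compare $I_\pi(M)$ with
$\Ann M$.

The characteristic identity (see \cite{Go}) gives a multiple of $q_{\pi,M}$.
Oshima (\cite{Os1}, \cite{Os2}) constructed generators of annihilators of
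generalized Verma modules of the scalar type for classical $\g$. For the same
modules and general $\g$ and $\pi$, Oda and Oshima \cite{OO} found the roots of
$q_{\pi,M}$, and found $q_{\pi,M}$ itself for a generic parameter. They proved
equality in \eqref{eq:ideal} for dominant parameters at which certain explicit
polynomials do not vanish. Protsak \cite{Pr} computed $q_{\pi,M}$ for all simple
highest weight modules when $\g$ is classical and $\pi$ is its natural
representation. Generators are also known for particular maximal ideals, such as
the Joseph ideal \cite{Ga}.

In this paper $M$ is any simple module, $\pi$ is any irreducible finite
dimensional representation, and the infinitesimal character may be singular or
non-integral. Theorem~\ref{thm:min} solves the first problem in this generality,
in terms of the structure constants of the Kazhdan--Lusztig basis. It follows
from Theorem~\ref{thm:jordan}, which gives the whole Jordan form of $F_\pi$ for a
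simple highest weight module. These structure constants are known to be graded
multiplicities in translated simple modules (see \cite{KM}), and so they bound
the Jordan blocks from above. Our observation is that the nilpotent part of
$F_\pi$ is, up to sign, an ample class on a partial flag variety of the dual
group. The relative hard Lefschetz theorem (\cite{BBD}; see \cite{EW} for Soergel
bimodules) then determines the blocks.

In \S\ref{sec:ideal} we turn to the second problem. We may assume that $\g$ is
simple. Theorem~\ref{thm:sep} shows that for a suitable $\pi$ the single
polynomial $q_{\pi,M}$ determines $\Ann M$ among the primitive ideals with
infinitesimal character $\chi_\lambda$. Our main result on generators is
Theorem~\ref{thm:max}. Let $d$ be the number of positive roots orthogonal to
$\lambda$, and let $r_\pi(x)$ be the square-free part of the characteristic
polynomial of $\pi$ evaluated at $\chi_\lambda$. If the highest weight of $\pi$ is
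far enough from the walls, in an explicit sense, then the maximal ideal with
infinitesimal character $\chi_\lambda$ is
\begin{equation}\label{eq:max}
 I_{\max}(\lambda)=\sum_{i,j}U(\g)\bigl(r_\pi(F_\pi)^{d+1}\bigr)_{ij}
 +U(\g)\Ker\chi_\lambda .
\end{equation}
This formula covers every maximal ideal of $U(\g)$, and no Kazhdan--Lusztig data
enter it. Its proof rests on a duality for traces of Soergel bimodules, which is
established in Appendix~\ref{app:trace}.

Theorem~\ref{thm:gvm} gives equality in \eqref{eq:ideal}, for suitable $\pi$, for
generalized Verma modules at all dominant parameters, including the singular ones
left out in \cite{OO}. We do not prove equality for an arbitrary primitive ideal;
there we show only that $\Ann M$ is a minimal prime over $I_\pi(M)$. Examples are
given in \S\ref{sec:exm}. One of them shows that \eqref{eq:max} can fail for a
small $\pi$.

\section{Minimal Polynomials and Jordan Forms}\label{sec:min}

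Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\fa$, root
system $\Sigma(\g)$, positive roots $\Sigma(\g)^+$, simple roots $\Psi(\g)$ and
Weyl group $W(\g)$. Let $\rho$ be the half sum of the positive roots. We write
$\eta\le\eta'$ if $\eta'-\eta$ is a sum of positive roots. Fix an invariant form
$\ang{\ }{\ }$ which is a positive rational multiple of the Killing form on each
simple factor, and identify $\fa^*$ with $\fa$. With dual bases $\{X_i\}$ and
$\{X_i^*\}$ of $\g$, put $\Omega=\sum X_iX_i^*$. It lies in the center $Z(\g)$ of
$U(\g)$.

All parameters are shifted by $\rho$. Thus $M(\eta)$ is the Verma module with
highest weight $\eta-\rho$, $L(\eta)$ is its simple quotient, $P(\eta)$ is its
projective cover in the category $\OO$, and $\chi_\eta$ is its infinitesimal
character. We have $\chi_\eta(\Omega)=\ang\eta\eta-\ang\rho\rho$.

\begin{defn}[minimal polynomial]
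Let $(\pi,V)$ be an irreducible finite dimensional representation of $\g$, with a
basis of $V$ fixed. Throughout, $\xi$ denotes the highest weight of $V^*$. Put
$F_\pi=\sum_i{}^t\pi(X_i)X_i^*$. A matrix of size $\dim V$ over $U(\g)$ acts on
$M\otimes V^*$ for any $\g$-module $M$, and it acts by zero if and only if its
entries kill $M$. We denote by $q_{\pi,M}(x)$ the minimal polynomial of the
operator $F_\pi$ on $M\otimes V^*$. It depends only on $\Ann M$.
\end{defn}

In \cite{OO} the form is the trace form of $\pi$. For simple $\g$ a change of the
form only rescales $F_\pi$.

Suppose $M$ has infinitesimal character $\chi_\lambda$. On $M\otimes V^*$ we have
$F_\pi=-\sum X_i^*\otimes X_i$. Hence for any $\eta\in\fa^*$
(cf.~\cite[Lemma~2.26]{OO})
\begin{equation}\label{eq:casimir}
\begin{gathered}
 F_\pi=c_\pi(\eta)-n_\eta\quad\text{on }M\otimes V^*,\\
 c_\pi(\eta)=\tfrac12\bigl(\ang\lambda\lambda+\ang\xi{\xi+2\rho}-\ang\eta\eta\bigr),
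 \qquad n_\eta=\tfrac12\bigl(\Omega-\chi_\eta(\Omega)\bigr)\in Z(\g).
\end{gathered}
\end{equation}

\begin{defn}[integral Weyl group]
We call $\eta$ {\it dominant\/} if $\ang\eta{\alpha^\vee}\notin\{-1,-2,\ldots\}$
for all $\alpha\in\Sigma(\g)^+$. Every infinitesimal character is $\chi_\lambda$
for some dominant $\lambda$, which we now fix. Put
$\Sigma_\lambda=\{\alpha\in\Sigma(\g);\,\ang\lambda{\alpha^\vee}\in\mathbb Z\}$.
Let $W$ be its Weyl group, with length function $\ell$ and longest element $w_0$.
Then $W$ consists of the $g\in W(\g)$ such that $g\lambda-\lambda$ is in the root
lattice.

Let $\Lambda$ be the set of dominant $\mu$ such that $\mu-\lambda$ is an integral
weight. For $\mu\in\Lambda$ the stabilizer $W_\mu$ is a standard parabolic
subgroup of $W$. Let $w_\mu$ be its longest element and put
\[
 d_\mu=\ell(w_\mu)=\#\{\alpha\in\Sigma(\g)^+;\,\ang\mu\alpha=0\},\qquad d=d_\lambda.
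\]
Let $W^\mu$ and ${}^\mu W^\lambda$ be the sets of longest representatives of
$W/W_\mu$ and $W_\mu\backslash W/W_\lambda$. Let $\OO_\mu$ be the block of $\OO$
whose simple objects are the $L(z\mu)$ with $z\in W^\mu$.
\end{defn}

\begin{defn}[structure constants]
Let $\{C_w\}$ be the Kazhdan--Lusztig basis of the Hecke algebra $\mathcal H$ of
$W$, with $C_s^2=(v+v^{-1})C_s$ for simple reflections $s$. Let $P_{u,w}$ be the
Kazhdan--Lusztig polynomials. Put
\[
 C_zC_y=\sum_w h_{z,y,w}C_w,\qquad
 \Pi_\mu=\sum_{u\in W_\mu}v^{2\ell(u)-d_\mu},\qquad
 [k]=\frac{v^k-v^{-k}}{v-v^{-1}}.
\]
These Laurent polynomials are invariant under $v\mapsto v^{-1}$, and $\deg$
denotes the largest exponent of $v$.
\end{defn}

We use that $P_{u,y}=P_{u^{-1},y^{-1}}$, and that for $y\in{}^\mu W^\lambda$ the
polynomial $P_{u,y}$ depends only on $W_\mu uW_\lambda$. The next two
propositions collect known facts.

\begin{prop}[projective functors]\label{prop:proj}
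{\rm i) (Kazhdan--Lusztig theorem and BGG reciprocity; see \cite{So1})}
For $\mu\in\Lambda$, $z\in W^\mu$ and $u\in W$, both $[M(u\mu):L(z\mu)]$ and the
multiplicity of $M(u\mu)$ in a Verma flag of $P(z\mu)$ equal $P_{u,z}(1)$.

\noindent{\rm ii) (\cite{BG})}
There are exact functors $\theta_y^\mu:\OO_\lambda\to\OO_\mu$ for $\mu\in\Lambda$
and $y\in{}^\mu W^\lambda$, with $\theta_y^\mu M(\lambda)=P(y^{-1}\mu)$, such that
tensoring with any finite dimensional module is a finite direct sum of them. The
left and right adjoint of $\theta_y^\mu$ is the functor $\OO_\mu\to\OO_\lambda$ of
the same kind attached to $y^{-1}$.
\end{prop}

Let $m_\pi(\mu,y)$ be the multiplicity of $\theta_y^\mu$ in
$\,\cdot\otimes V^*$. Counting $M(u^{-1}\mu)$ in a Verma flag of
$M(\lambda)\otimes V^*$, we get
\begin{equation}\label{eq:mult}
 \dim V^*_{\mu-u\lambda}=\sum_{y\in{}^\mu W^\lambda}m_\pi(\mu,y)P_{u,y}(1)
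 \qquad(u\in W).
\end{equation}
The equations with $u\in{}^\mu W^\lambda$ are unitriangular, so they determine
$m_\pi(\mu,y)$. If $m_\pi(\mu,y)\ne0$, then $\mu-y\lambda$ is a weight of $V^*$.

Put $R=S(\fa)$, the ring of polynomials on $\fa^*$, graded by $\deg\fa=2$, and put
$R^\mu=R^{W_\mu}$. For $y\in{}^\mu W^\lambda$ let $B_y$ be the indecomposable
self-dual singular Soergel $(R^\mu,R^\lambda)$-bimodule with character $C_y$
(see \cite{Wi}).

\begin{prop}[Soergel's functor \cite{So1}, \cite{So2}]\label{prop:V}
There are exact functors $\VV$ from $\OO_\mu$ to finite dimensional
$R^\mu/R^W_+R^\mu$-modules with the following properties.

\noindent{\rm i)} $\VV$ is fully faithful on projective objects, and
$\VV M(\mu)=\CC$.

\noindent{\rm ii)} $\Delta\in Z(\g)$ acts on $\VV M$ as the polynomial
$\zeta\mapsto\chi_{\mu+\zeta}(\Delta)$.

\noindent{\rm iii)} $\VV\theta_y^\mu\simeq B_y\otimes_{R^\lambda}\VV$ as functors.
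\end{prop}

Property iii) is proved in \cite{So1} for translation functors, which correspond
to restriction and extension of scalars. It passes to the indecomposable summands
of their composites by the Krull--Schmidt theorem. By ii), $n_\mu$ acts on
$\VV M$ as $\ang\mu\zeta+\frac12\ang\zeta\zeta$. The second term lies in $R^W_+$.
Therefore
\begin{equation}\label{eq:linear}
 n_\mu\text{ acts on $\VV M$ as the linear form }\mu\in R^\mu
 \qquad(M\in\OO_\mu).
\end{equation}

\begin{lem}[Lefschetz operator]\label{lem:lef}
Let $y\in{}^\mu W^\lambda$, $z\in W^\mu$ and $w\in W^\lambda$. If the nilpotent
operator $n_\mu$ on $\Hom_\g\bigl(P(z\mu),\theta_y^\mu L(w\lambda)\bigr)$ has
$j_k$ Jordan blocks of size $k$, then $\sum_kj_k[k]=\Pi_\mu^{-1}h_{z,y,w}$.
\end{lem}

\begin{proof}
Put $P=P(z\mu)$ and let $\theta^*$ be the adjoint of $\theta_y^\mu$. Since $n_\mu$
is central, the operator in question is identified with precomposition by
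$\theta^*(n_\mu)$ on $\Hom_\g(\theta^*P,L(w\lambda))$. By
Proposition~\ref{prop:V} and \eqref{eq:linear},
\[
 \VV\theta^*P=B_{y^{-1}}\otimes_{R^\mu}\VV P,\qquad
 \VV\theta^*(n_\mu)=1\otimes\mu .
\]

We use the standard geometric description of these modules (\cite{So1},
\cite[\S3]{BGS}, \cite{So3}). Let $\check G$ be a connected complex reductive
group whose weights span $\fa$ and whose roots are the $\alpha^\vee$ with
$\alpha\in\Sigma_\lambda$. Let $\mathcal X_\mu=\check G/\check P_\mu$ be its flag
variety of type $W_\mu$. Then $H^*(\mathcal X_\mu)=R^\mu/R^W_+R^\mu$, and $\VV P$
is the intersection cohomology of the Schubert variety $S_z\subset\mathcal X_\mu$.
Let $Y\subset S_z\times\mathcal X_\lambda$ consist of the pairs in relative
position $\le y$. It is a bundle over $S_z$ with fibre
$S_y\subset\mathcal X_\lambda$. The $\check P_\mu$-equivariant intersection
cohomology of this fibre is $B_{y^{-1}}$, which is free over $R^\mu$. Hence
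$IH^*(Y)=B_{y^{-1}}\otimes_{R^\mu}\VV P$, and $1\otimes\mu$ is the cup product
with the class $\mu$ pulled back from $\mathcal X_\mu$.

The decomposition theorem for $f:Y\to\mathcal X_\lambda$ gives
\[
 f_*IC(Y)\simeq\bigoplus_{u\in W^\lambda}\bigoplus_iN_u^i\otimes IC(S_u)[-i],
 \qquad\sum_i\dim N_u^i\,v^i=\Pi_\mu^{-1}h_{z,y,u}.
\]
For a simple root $\alpha$ of $\Sigma_\lambda$ the number $\ang\mu\alpha$ is
rational and non-negative, and it vanishes exactly when $s_\alpha\in W_\mu$. The
$W$-invariant component of $\mu$ is zero in $H^2(\mathcal X_\mu)$. So, up to sign,
$\mu$ is a rational ample class on $\mathcal X_\mu$, and its pull-back to $Y$ is
ample relative to $f$. By the relative hard Lefschetz theorem
\cite[6.2.10]{BBD}, the maps $l:N_u^i\to N_u^{i+2}$ which it induces on perverse
cohomology give isomorphisms $l^i:N_u^{-i}\to N_u^i$ for $i\ge0$. Thus a Jordan
block of $l$ of size $k$ contributes $[k]$ to the graded dimension of $N_u$.

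Taking cohomology and using Proposition~\ref{prop:V}~i), we get
$\theta^*P\simeq\bigoplus_uN_u\otimes P(u\lambda)$. In this decomposition
$\theta^*(n_\mu)$ is the sum of $l\otimes1$ and of components
$P(u\lambda)\to P(u'\lambda)$ of positive degree. The latter are not isomorphisms,
so they induce zero on $\Hom_\g(\,\cdot\,,L(w\lambda))$. Hence our operator is the
transpose of $l$ on $N_w^*$.
\end{proof}

Summing over the summands of $\,\cdot\otimes V^*$ and using \eqref{eq:casimir}, we
obtain the following theorem.

\begin{thm}[Jordan form]\label{thm:jordan}
Let $w\in W^\lambda$, $\mu\in\Lambda$ and $z\in W^\mu$. On the space
$\Hom_\g\bigl(P(z\mu),L(w\lambda)\otimes V^*\bigr)$ the operator
$F_\pi-c_\pi(\mu)$ is nilpotent, and the number $j_k$ of its Jordan blocks of size
$k$ is determined by
\[
 \sum_kj_k[k]=\Pi_\mu^{-1}\sum_{y\in{}^\mu W^\lambda}m_\pi(\mu,y)\,h_{z,y,w}.
\]
\end{thm}

\begin{thm}[minimal polynomial]\label{thm:min}
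Let $M$ be a simple $\g$-module with infinitesimal character $\chi_\lambda$.
By Duflo's theorem \cite{Du} choose $w\in W^\lambda$ with
$\Ann M=\Ann L(w\lambda)$. Then $q_{\pi,M}(x)$ is the least common multiple of
the polynomials
\begin{equation}\label{eq:min}
 \bigl(x-c_\pi(\mu)\bigr)^{1+\deg h_{z,y,w}-d_\mu},
\end{equation}
where $\mu\in\Lambda$, $y\in{}^\mu W^\lambda$ and $z\in W^\mu$ satisfy
$m_\pi(\mu,y)\,h_{z,y,w}\ne0$.
\end{thm}

\begin{proof}
We may assume $M=L(w\lambda)$. An endomorphism of an object of $\OO$ vanishes if
and only if it induces zero on $\Hom_\g(P,\,\cdot\,)$ for every indecomposable
projective $P$. The exponent in \eqref{eq:min} is the size of the largest Jordan
block in Lemma~\ref{lem:lef}.
\end{proof}

\begin{rem}
i) The functor on $\OO_\mu$ taking the weight space of weight $\beta$ is exact.
It is therefore represented by $\bigoplus_zP(z\mu)^{\oplus\dim L(z\mu)_\beta}$.
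So Theorem~\ref{thm:jordan} gives the Jordan form of $F_\pi$ on every weight space
of $L(w\lambda)\otimes V^*$.

\noindent
ii) The annihilator of a generalized Verma module of the scalar type is prime
(see \cite{Ja}), so it is the annihilator of one of the composition factors.
The minimal polynomial of such a module is thus the least common multiple of
those of its composition factors. This determines, for every parameter, the
multiplicities of the roots found in \cite[Theorem~2.29]{OO}.
\end{rem}

\section{Two-sided ideals}\label{sec:ideal}

From now on $\g$ is simple, with highest root $\alpha_{\max}$. Nothing is lost,
since a primitive ideal for a direct sum of simple Lie algebras is generated by
primitive ideals for the summands.

Let $\sim_L$ be the left cell equivalence on $W$, and let
$a(w)=\max_{z,y}\deg h_{z,y,w}$ be Lusztig's function. We need the following facts
from \cite[Chapters 14, 15, 18]{Lu} and \cite[Kapitel 7, 16]{Ja}.

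\begin{prop}[cells]\label{prop:cell}
{\rm i)} There is $z\in W$ with $\deg h_{z,y,w}=a(w)$ if and only if $y\sim_Lw$.
The set $W^\lambda$ is a union of left cells, and $a(w_\lambda)=d$.

\noindent{\rm ii)} The prime ideals containing $\Ker\chi_\lambda$ are the ideals
$\Ann L(w\lambda)$ with $w\in W^\lambda$. We have
$\Ann L(w'\lambda)=\Ann L(w\lambda)$ if and only if $w'\sim_Lw$. If
$\Ann L(w'\lambda)\subsetneq\Ann L(w\lambda)$, then $a(w')>a(w)$.
\end{prop}

\begin{defn}[large and generic representations]\label{def:large}
Put
\[
 D=\{\nu\in\fa^*;\,w_0\lambda-(d+1)\alpha_{\max}\le\nu\le\lambda\},\qquad
 \lambda-w_0\lambda+(d+1)\alpha_{\max}=\sum_{\alpha\in\Psi(\g)}k_\alpha\alpha .
\]
The set $D$ is finite and contains $W\lambda$. We call $\pi$ {\it large\/} if
$\ang\xi{\alpha^\vee}\ge k_\alpha$ for all $\alpha\in\Psi(\g)$ and $\xi+\nu$ is
dominant and regular for all $\nu\in D$. This holds whenever $\xi$ is far enough
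from the walls.

We call a large $\pi$ {\it generic\/} if it has the following property: if
$\mu\in\Lambda$, $u,y\in W$, $\mu-u\lambda$ is a weight of $V^*$ and
$c_\pi(\mu)=c_\pi(\xi+y\lambda)$, then $\mu=\xi+y\lambda$.
\end{defn}

\begin{lem}\label{lem:large}
{\rm i)} If $\pi$ is large, then $m_\pi(\xi+\nu,y)=\dim L(y\lambda)_{\nu-\rho}$
for $\nu\in D$ and $y\in W^\lambda$.

\noindent{\rm ii)} Suppose $\pi$ is large, $y\in W^\lambda$ and
$\dim L(y\lambda)=\infty$. Then $S^{d+1}(\fa)$ is spanned by the powers
$\mu^{d+1}$ of the regular $\mu\in\Lambda$ with $m_\pi(\mu,y)\ne0$.

\noindent{\rm iii)} Generic representations exist.
\end{lem}

\begin{proof}
i) Let $u\in W$ and $\beta=u\lambda-\nu$. Since $\beta\le\sum k_\alpha\alpha$, the
weight $\xi-\beta$ has the same multiplicity in $V^*$ as in $M(\xi+\rho)$. Hence
\[
 \dim V^*_{\xi+\nu-u\lambda}=\dim M(u\lambda)_{\nu-\rho}
 =\sum_{y\in W^\lambda}P_{u,y}(1)\dim L(y\lambda)_{\nu-\rho}.
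\]
Compare this with \eqref{eq:mult}.

ii) A root vector acts on a simple module either locally nilpotently or
injectively. Let $\Theta$ be the set of simple roots whose negative root vectors
act locally nilpotently on $L(y\lambda)$. Then $\Theta\ne\Psi(\g)$. The set of
weights of $L(y\lambda)$ is stable under the group $W_\Theta$ generated by the
reflections in $\Theta$, and under subtracting an element of
$\Psi(\g)\setminus\Theta$. So it is stable under subtracting any of the positive
roots in $W_\Theta(\Psi(\g)\setminus\Theta)$. The span of these roots is non-zero
and $W(\g)$-stable, so they contain a basis $\gamma_1,\ldots,\gamma_r$ of $\fa^*$.

By i), $m_\pi(\mu,y)\ne0$ for all $\mu=\xi+y\lambda-\sum i_j\gamma_j$ with integers
$i_j\ge0$ and $\sum i_j\le d+1$. No non-zero polynomial of degree at most $d+1$
vanishes at all these points. Hence no non-zero linear form on $S^{d+1}(\fa)$
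kills all the $\mu^{d+1}$.

iii) Fix $\varepsilon>0$ so small that the cone defined by
$\ang\xi\alpha\ge\varepsilon|\xi|$ for $\alpha\in\Psi(\g)$ has interior points.
Let $\xi$ be an integral point of this cone, so far from the origin that $\pi$ is
large. Let $\mu$, $u$, $y$ be as in Definition~\ref{def:large}. Choose
$g\in W(\g)$ such that $g(\mu-u\lambda)=\xi-\beta$ is dominant. Then $\beta\ge0$
and $g\mu=\xi-\beta+gu\lambda$. The equation $c_\pi(\mu)=c_\pi(\xi+y\lambda)$ reads
\begin{equation}\label{eq:collide}
 \ang\beta{2\xi-\beta}=2\ang{\xi-\beta}{gu\lambda}-2\ang\xi{y\lambda}.
\end{equation}
The left side is at least $\ang\beta\xi$, hence at least $\varepsilon|\xi|$ times
the height of $\beta$. The right side is $O(|\xi|)$. So $\beta$ lies in a finite
set independent of $\xi$.

Each of the finitely many choices of $(\beta,gu,y)$ with
$gu\lambda-\beta\ne y\lambda$ makes \eqref{eq:collide} a non-trivial affine
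equation for $\xi$. Choose $\xi$ satisfying none of these equations. Then
$gu\lambda-\beta=y\lambda$, so $g\in W$ and $g\mu=\xi+y\lambda$. Both $\mu$ and
$g\mu$ are dominant, and therefore they are equal.
\end{proof}

\begin{thm}[separation]\label{thm:sep}
Let $M$ be a simple $\g$-module with $\Ann M=\Ann L(w\lambda)$, $w\in W^\lambda$.

\noindent{\rm i)} Every root of $q_{\pi,M}$ has multiplicity at most $a(w)+1$.
If $\pi$ is large, this bound is attained and $\Ann M$ is a minimal prime over
$I_\pi(M)$.

\noindent{\rm ii)} Suppose $\pi$ is generic. Let $\mathcal E$ be the set of
$\eta\in W\lambda$ such that $c_\pi(\xi+\eta)$ is a root of $q_{\pi,M}$ of the
highest multiplicity. Then $\mathcal E\neq\emptyset$, and $\Ann M=\Ann L(\eta)$
for every maximal element $\eta$ of $\mathcal E$. In particular, two simple
modules with infinitesimal character $\chi_\lambda$ have the same annihilator if
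and only if they have the same minimal polynomial with respect to $\pi$.
\end{thm}

\begin{proof}
i) The bound follows from Theorem~\ref{thm:min}. Let $\pi$ be large and
$y\sim_Lw$. Then $m_\pi(\xi+y\lambda,y)=1$ by Lemma~\ref{lem:large}~i). So
$c_\pi(\xi+y\lambda)$ has multiplicity $a(w)+1$ by Proposition~\ref{prop:cell}~i).
If $I_\pi(M)\subset\Ann L(w'\lambda)$, then $q_{\pi,L(w'\lambda)}$ divides
$q_{\pi,M}$, and hence $a(w')\le a(w)$. Now minimality follows from
Proposition~\ref{prop:cell}~ii).

ii) We have just seen that $y\lambda\in\mathcal E$ for all $y\sim_Lw$. Let
$\eta\in\mathcal E$. Since $\pi$ is generic, only $\mu=\xi+\eta$ contributes to
the root $c_\pi(\xi+\eta)$ in \eqref{eq:min}. So $m_\pi(\xi+\eta,y)\ne0$ for some
$y\sim_Lw$. Lemma~\ref{lem:large}~i) gives $\eta\le y\lambda$. If $\eta$ is
maximal, then $\eta=y\lambda$.
\end{proof}

To compare two ideals we let them act on $M(\lambda)$.

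\begin{lem}\label{lem:verma}
Let $I$ denote a two-sided ideal of $U(\g)$ containing $\Ker\chi_\lambda$.

\noindent{\rm i)} The map $I\mapsto IM(\lambda)$ is injective.

\noindent{\rm ii)} If $I\ne U(\g)$, then $IM(\lambda)$ is a sum of images of
homomorphisms $\theta_p^\lambda M(\lambda)\to M(\lambda)$ with
$p\in{}^\lambda W^\lambda\setminus\{w_\lambda\}$.
\end{lem}

\begin{proof}
For i) see \cite{BG} or \cite[Proposition~3.10]{OO}. For ii), let $E$ be a finite
dimensional $\mathrm{ad}(\g)$-stable subspace generating $I$. Then $IM(\lambda)$
is a quotient of $M(\lambda)\otimes E$, whose component in $\OO_\lambda$ is a sum
of modules $\theta_p^\lambda M(\lambda)$. By i), $IM(\lambda)\ne M(\lambda)$. So
the summands $\theta_{w_\lambda}^\lambda M(\lambda)=M(\lambda)$ map to zero.
\end{proof}

In particular every such proper ideal kills $L(\lambda)$. Since maximal ideals
are primitive, the maximal ideals of $U(\g)$ are exactly the ideals
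$I_{\max}(\lambda)=\Ann L(\lambda)$ with $\lambda$ dominant.

Put $A=R^\lambda$. For $y\in W^\lambda$ consider the $(R,A)$-bimodule $B_y$ and its
dual $B_y^\vee=\Hom_R(B_y,R)$, which is a shift of $B_{y^{-1}}$. For every regular
$\mu\in\Lambda$ they correspond under $\VV$ to $\theta_y^\mu$ and its adjoint. The
key step is the following proposition, proved in Appendix~\ref{app:trace}.

\begin{prop}[factorization]\label{prop:key}
Let $p\in{}^\lambda W^\lambda\setminus\{w_\lambda\}$ and let $X$ be the
$(A,A)$-bimodule $B_p$. Every bimodule homomorphism $X\to A$ is a finite sum of
composites of bimodule homomorphisms
\begin{equation}\label{eq:factor}
 X\longrightarrow B_y^\vee\otimes_RB_y\xrightarrow{\ 1\otimes f\ }
 B_y^\vee\otimes_RB_y\longrightarrow A
\end{equation}
with $y\in W^\lambda$ and $f\in S^{d+1}(\fa)$.
\end{prop}

\begin{thm}[maximal ideal]\label{thm:max}
Put $r_\pi(x)=\prod_c(x-c)$, where $c$ runs over the distinct numbers among
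\[
 c_\pi(\lambda-\varpi)=\ang\lambda\varpi+
 \tfrac12\bigl(\ang\xi{\xi+2\rho}-\ang\varpi\varpi\bigr)
 \qquad(\varpi\text{ a weight of }\pi).
\]
If $\pi$ is large, then
\[
 I_{\max}(\lambda)=I_\pi\bigl(L(\lambda)\bigr)
 =\sum_{i,j}U(\g)\bigl(r_\pi(F_\pi)^{d+1}\bigr)_{ij}+U(\g)\Ker\chi_\lambda .
\]
\end{thm}

\begin{proof}
Let $I'$ be the right-hand side. It is a two-sided ideal, because the entries of
a polynomial in $F_\pi$ span an $\mathrm{ad}(\g)$-stable space. By
Theorems~\ref{thm:min} and \ref{thm:sep}~i) with $w=w_\lambda$, the polynomial
$q_{\pi,L(\lambda)}$ divides $r_\pi^{d+1}$. So
$I'\subset I_\pi(L(\lambda))\subset I_{\max}(\lambda)$.

Put $N=M(\lambda)/I'M(\lambda)$. Then $r_\pi(F_\pi)^{d+1}$ vanishes on
$N\otimes V^*$. On a summand $\theta_y^\mu N$ the operator $F_\pi-c$ is invertible
for $c\ne c_\pi(\mu)$. Hence
\begin{equation}\label{eq:kill}
 n_\mu^{d+1}\,\theta_y^\mu N=0\qquad\text{if }m_\pi(\mu,y)\ne0.
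\end{equation}
By Lemma~\ref{lem:verma} it suffices to show that every homomorphism
$\varphi:\theta_p^\lambda M(\lambda)\to M(\lambda)$ with $p\ne w_\lambda$ becomes
zero in $N$.

These $\varphi$ form a space of dimension $P_{e,p}(1)$, which $\VV$ identifies with
$\Hom_A(X\otimes_A\CC,\CC)$ for $X=B_p$. The standard filtration of $X$
(see \cite{Wi}) has a quotient which is a sum of $P_{e,p}(1)$ shifts of $A$. The
projections onto these summands remain linearly independent after
$\otimes_A\CC$. Therefore $\VV\varphi$ is the reduction of a bimodule homomorphism
$X\to A$. By Proposition~\ref{prop:key} we may assume that this homomorphism is a
single composite \eqref{eq:factor}.

If $\dim L(y\lambda)<\infty$, then $\lambda$ is regular, $y=e$ and $B_y=R=A$. In
this case $1\otimes f$ vanishes after $\otimes_A\CC$, so $\varphi=0$. Otherwise, by
Lemma~\ref{lem:large}~ii), we may assume $f=\mu^{d+1}$ with $\mu$ regular and
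$m_\pi(\mu,y)\ne0$. Put $\theta=\theta_y^\mu$. By Proposition~\ref{prop:V} and
\eqref{eq:linear}, $\varphi$ factors as
\[
 \theta_p^\lambda M(\lambda)\longrightarrow\theta^*\theta M(\lambda)
 \xrightarrow{\ \theta^*(n_\mu^{d+1})\ }\theta^*\theta M(\lambda)
 \longrightarrow M(\lambda).
\]
Under the adjunction
$\Hom_\g(\theta^*\theta M(\lambda),N)\simeq\Hom_\g(\theta M(\lambda),\theta N)$,
precomposition by $\theta^*(n_\mu^{d+1})$ becomes the action of $n_\mu^{d+1}$ on
$\theta N$. This is zero by \eqref{eq:kill}.
\end{proof}

We finally return to the modules of \cite{OO}. Let $\Theta\subset\Psi(\g)$ and
suppose that $\ang\lambda{\alpha^\vee}$ is a positive integer for all
$\alpha\in\Theta$. Put
\[
 K=\sum_{\alpha\in\Theta}M(s_\alpha\lambda)\subset M(\lambda),\qquad
 M_\Theta=M(\lambda)/K.
\]
This generalized Verma module is of the scalar type when all these integers
equal $1$. The method of \cite{OO} requires $(\Ann M_\Theta)M(\lambda)=K$, which
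can fail for singular $\lambda$ by \cite[Theorem~3.12]{OO}. The next theorem needs
no such condition.

\begin{thm}[generalized Verma module]\label{thm:gvm}
If $\pi$ is generic, then $\Ann M_\Theta=I_\pi(M_\Theta)$.
\end{thm}

\begin{proof}
Put $K_0=I_\pi(M_\Theta)M(\lambda)\subset(\Ann M_\Theta)M(\lambda)\subset K$.
Fix $\alpha\in\Theta$ and put
\[
 s=s_\alpha,\quad\mu=\xi+s\lambda,\quad\theta=\theta^\mu_{sw_\lambda},\quad
 P=\theta M(\lambda),\quad\eta_\alpha=w_\lambda s\lambda .
\]
The $R$-module $\VV P=R\otimes_{R^s}R\otimes_A\CC$ is cyclic, since
$R=R^s+R^s\lambda$ and $\lambda\in A$. It is the intersection cohomology of a
Schubert variety of dimension $d+1$. By Poincar\'e duality and the hard Lefschetz
theorem, the commutative algebra $\End_\g(P)\simeq\VV P$ has a one-dimensional
socle, spanned by $n_\mu^{d+1}$.

Let $K'$ be a proper submodule of $M(\lambda)$. Then $\Hom_\g(P,\theta K')$ is an
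ideal of $\End_\g(P)$, so it contains $n_\mu^{d+1}$ if and only if it is non-zero.
It is isomorphic to $\Hom_\g(\theta^*P,K')$. The module $\theta^*P$ is a sum of
modules $P(p\lambda)$ with $p\in{}^\lambda W^\lambda$, and its Verma flag involves
exactly the $M(u\lambda)$ with $u\in W_\lambda\cup W_\lambda s$. So its summands
are $P(\eta_\alpha)$ and possibly $M(\lambda)$. Thus
\begin{equation}\label{eq:crit}
 n_\mu^{d+1}\,\theta\bigl(M(\lambda)/K'\bigr)=0\iff[K':L(\eta_\alpha)]\ne0 .
\end{equation}

Proposition~\ref{prop:proj}~i) shows that $L(\eta_\alpha)$ occurs once in
$M(s_\alpha\lambda)$ and does not occur in $M(s_\beta\lambda)$ for
$\beta\in\Theta\setminus\{\alpha\}$. So $[K:L(\eta_\alpha)]=1$, and $n_\mu^{d+1}$
kills $\theta M_\Theta$. The only elements of $W\lambda$ which are $\ge s\lambda$
are $s\lambda$ and $\lambda$. By genericity and Lemma~\ref{lem:large}~i), the
summands of $\,\cdot\otimes V^*$ with eigenvalue $c_\pi(\mu)$ are therefore
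$\theta$ and possibly $\theta^\mu_{w_\lambda}$. The module
$\VV\theta^\mu_{w_\lambda}M(\lambda)=R\otimes_A\CC$ is killed by $\mu^{d+1}$. Hence
$c_\pi(\mu)$ has multiplicity at most $d+1$ in $q_{\pi,M_\Theta}$.

It follows that the left side of \eqref{eq:crit} holds for $K'=K_0$. Since
$[K:L(\eta_\alpha)]=1$, we get $M(\eta_\alpha)\subset K_0$. For
$p\in{}^\lambda W^\lambda$ we have $P_{s,p}=P_{w_\lambda s,p}$, so $L(p\lambda)$
does not occur in $M(s_\alpha\lambda)/M(\eta_\alpha)$. As $\alpha$ was arbitrary,
it does not occur in $K/K_0$. Lemma~\ref{lem:verma}~ii) now gives
$(\Ann M_\Theta)M(\lambda)\subset K_0$, and Lemma~\ref{lem:verma}~i) completes the
proof.
\end{proof}

\section{Examples}\label{sec:exm}

\begin{exmp}[Verma modules]\label{ex:verma}
For $\eta$ with $\eta-\lambda$ integral put
\[
 \kappa(\eta)=\#\{\alpha\in\Sigma_\lambda;\,
 \ang\lambda{\alpha^\vee}\ge0>\ang\eta{\alpha^\vee}\}.
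\]
Then $q_{\pi,M(\lambda)}(x)$ is the least common multiple of the polynomials
\[
 \bigl(x-c_\pi(\lambda-\varpi)\bigr)^{1+\kappa(\lambda-\varpi)}
 \qquad(\varpi\text{ a weight of }\pi).
\]
Indeed, $\Ann M(\lambda)=\Ann L(w_0\lambda)$, and the maximum of
$\deg h_{z,y,w_0}$ is $\ell(y)$, attained at $z=w_0$. For $y\in{}^\mu W^\lambda$ we
have $\ell(y)-d_\mu=\kappa(y^{-1}\mu)$, and $\kappa$ is $W_\lambda$-invariant.
Finally, if $\lambda-\varpi=u^{-1}\mu$, then \eqref{eq:mult} gives $y\ge u$ with
$m_\pi(\mu,y)\ne0$, and $\kappa(u^{-1}\mu)\le\kappa(y^{-1}\mu)$.
\end{exmp}

\begin{exmp}[special unipotent ideals]
These are the ideals $I_{\max}(\frac12h)$, where $h$ is the dominant neutral
element attached to a nilpotent orbit of the dual Lie algebra \cite{BV}. Here $d$
is the number of positive roots of the subdiagram formed by the zeros of the
weighted Dynkin diagram. Let $\g=E_8$ and let $\pi$ be large. The subregular orbit
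has $d=1$ and gives the Joseph ideal, which is therefore generated by
$\Ker\chi_\lambda$ and the entries of $r_\pi(F_\pi)^2$. For the orbit $E_8(a_7)$
the subdiagram is $A_4+A_3$, so $d=16$ and the matrix is $r_\pi(F_\pi)^{17}$.
\end{exmp}

\begin{exmp}[$B_2$]
Let $\g=\mathfrak o_5$ and $\ang{\varepsilon_i}{\varepsilon_j}=\delta_{ij}$. Let
$s$ and $t$ be the reflections in $\varepsilon_1-\varepsilon_2$ and
$\varepsilon_2$, and let $\lambda=\frac12(\varepsilon_1+\varepsilon_2)$. Then
$d=1$ and $W^\lambda=\{s,ts,sts,w_0\}$. For the natural representation $\pi$ we
have
\begin{gather*}
 \cdot\otimes V^*=\theta_s^\rho\oplus\theta_{sts}^\lambda,\qquad
 c_\pi(\rho)=1,\qquad c_\pi(\lambda)=2,\\
 C_sC_s=[2]C_s,\qquad C_{sts}C_{sts}=[2]C_s+[2]^2C_{w_0}.
\end{gather*}
Since $a(s)=1$, Theorem~\ref{thm:min} and Example~\ref{ex:verma} give
\[
 q_{\pi,L(\lambda)}(x)=(x-1)^2(x-2),\qquad q_{\pi,M(\lambda)}(x)=(x-1)^2(x-2)^3 .
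\]

Put $N=M(\lambda)/M(w_0\lambda)$ and $\theta=\theta_{sts}^\lambda$. The space
\[
 \Hom_\g(\theta M(\lambda),\theta N)\simeq
 \Hom_\g\bigl(M(\lambda)\oplus P(w_0\lambda)^{\oplus2},N\bigr)
\]
is one-dimensional. So $n_\lambda$ kills $\theta N$, and
$q_{\pi,N}=q_{\pi,L(\lambda)}$. On the other hand $L(sts\lambda)$ occurs in $N$,
while the proof of Theorem~\ref{thm:max} shows that it does not occur in
$M(\lambda)/I_{\max}(\lambda)M(\lambda)$. Hence $I_{\max}(\lambda)N\ne0$, and
$I_\pi(L(\lambda))\ne I_{\max}(\lambda)$ for this small $\pi$.

The set $\{s,ts,sts\}$ is a left cell, so $I_{\max}(\lambda)$ kills all
composition factors of $N$. Thus the minimal polynomials of $N$ and $L(\lambda)$
have the same roots for every representation. Only the multiplicities
distinguish the two modules.
\end{exmp}

\appendix

\section{Traces of Soergel Bimodules}\label{app:trace}

We prove Proposition~\ref{prop:key}. The module $\TT(X)$ used below is a twisted
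and singular version of the trace of the category of Soergel bimodules studied in
\cite{EL} and \cite{GHW}. Lemma~\ref{lem:sign} is modelled on Gomi's formula for
Markov traces \cite{Gom} and its geometric proof \cite{WW}. We do not use the
results of these papers.

Let $X=B_p$ be as in Proposition~\ref{prop:key}, and let $X^\vee$ be its dual as a
left $A$-module, with $(c\,x^*c')(x)=x^*(xc)c'$. We write $MX$ for $M\otimes_AX$.
The letters $B$ and $B'$ denote Soergel $(R,A)$-bimodules, and $\Hom$ without a
subscript denotes bimodule homomorphisms of all degrees. For $w\in W^\lambda$ let
$R_w$ be $R$ with $c\in A$ acting on the right by $w(c)$. Fix a total order on
$W^\lambda$ refining the Bruhat order. A {\it $\Delta$-flag\/} of a graded
$(R,A)$-bimodule $M$ is a decreasing filtration $\Gamma_{\ge w}M$ such that each
$\Gamma_{\ge w}M/\Gamma_{>w}M$ is a finite sum of shifts of $R_w$.

We use the following facts from \cite{Wi}, together with the fact that Soergel's
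conjecture holds for Weyl groups.
\begin{itemize}
\item[(S1)] Soergel bimodules are free of finite rank on each side, and the two
actions of $R^W$ on them agree. We have $X^\vee\simeq B_{p^{-1}}$. Every non-zero
homogeneous element of $\Hom(X,A)$ or $\Hom(X^\vee,A)$ has positive degree.
\item[(S2)] A $\Delta$-flag defines a character $\ch M\in\mathcal HC_{w_\lambda}$,
and the $\ch R_w$ form a basis of this $\mathbb Z[v,v^{-1}]$-module. Each $B_w$ has
a $\Delta$-flag in which $\Gamma_{\ge w}B_w$ is a shift of $R_w$. If $M$ has a
$\Delta$-flag, so does $MX$, and $\ch MX=\Pi_\lambda^{-1}(\ch M)C_p$.
\item[(S3)] If $M$ has a $\Delta$-flag, then $\Hom(M,B)$ is a graded free
$R$-module whose graded rank is an additive function of $\ch M$.
\end{itemize}
Suppose $M'\subset M$ and $M/M'$ have $\Delta$-flags and
$\ch M=\ch M'+\ch M/M'$. Comparing dimensions in each degree, we see from (S3)
that
\begin{equation}\label{eq:extend}
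 \Hom(M,B)\to\Hom(M',B)\text{ is surjective.}
\end{equation}

\begin{defn}[traces]
For $\psi\in\Hom(BX,B)$ define $T_\psi:X\to R$ by
\[
 T_\psi(x)=\Tr_R\bigl(B\ni b\mapsto\psi(b\otimes x)\bigr).
\]
It is $R^W$-linear, and $T_\psi(cx)=T_\psi(xc)$ for $c\in A$. Let $\TT(X)$ be the
set of all $T_\psi$, for all $B$. It is a graded $R$-module.
\end{defn}

The group $W$ acts on maps $X\to R$ through the target. Let $s$ be a simple
reflection. Replacing $(B,\psi)$ by $(R\otimes_{R^s}B,1\otimes\psi)$ replaces the
trace over $R$ by the trace over $R^s$, and so replaces $T_\psi$ by $(1+s)T_\psi$.
Hence $\TT(X)$ is $W$-stable.

Let $\KK$ and $\KK'$ be the quotient fields of $R$ and $A$. We localize by
inverting the non-zero elements of $R^W$. Then $B$ becomes $\bigoplus_wB^w$, where
$B^w$ is a $\KK$-vector space on which $c\in\KK'$ acts on the right by $w(c)$. The
bimodule $X$ becomes $X_0\oplus X_1$, where $X_0$ is the component on which the
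two actions of $\KK'$ agree. The $w$-component of $B^wX$ is
$B^w\otimes_{\KK'}X_0$. Therefore $T_\psi$ vanishes on $X_1$, and we can regard it
as an element of
\[
 \mathbb T(X)=\bigoplus_{w\in W^\lambda}\mathbb T_w,\qquad
 \mathbb T_w=\{T:X_0\to\KK\text{ additive};\ T(cx)=w(c)T(x)\ (c\in\KK')\}.
\]
Its component $(T_\psi)_w(x)$ is the trace of $b\mapsto\psi(b\otimes x)$ on $B^w$.

\begin{lem}\label{lem:basis}
$\TT(X)$ contains a homogeneous $\KK$-basis of\/ $\mathbb T(X)$ whose degrees add
up to zero.
\end{lem}

\begin{proof}
Fix $w$ and put $M=\Gamma_{\ge w}B_w$ and $M'=\Gamma_{\ge w}(MX)$. The quotient
$M'/\Gamma_{>w}(MX)$ is a direct sum of shifts of $M$. Their graded number
$c_w(v)$ is the diagonal entry at $w$, in the basis $\{\ch R_u\}$, of right
multiplication by $\Pi_\lambda^{-1}C_p$ on $\mathcal HC_{w_\lambda}$.

By (S2) and the flatness of $X$, \eqref{eq:extend} applies to $M'\subset MX$ and to
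$MX\subset B_wX$. So the projections $M'\to M\subset B_w$ onto these summands
extend to homogeneous elements $\psi_{w,i}$ of $\Hom(B_wX,B_w)$. After
localization $M$ becomes the line $(B_w)^w$, and $M'/\Gamma_{>w}(MX)$ becomes
$(B_w)^w\otimes X_0$. Hence the $w$-components of the $T_{\psi_{w,i}}$ form a basis
of $\mathbb T_w$. Their $u$-components vanish for $u>w$. So all the
$T_{\psi_{w,i}}$ together form a basis of $\mathbb T(X)$.

Their degrees are counted, up to sign, by $\sum_wc_w(v)$, which is the trace of
the above multiplication operator. In the basis $\{C_y\}$ this trace is
$\Pi_\lambda^{-1}\sum_{y\in W^\lambda}h_{y,p,y}$. It is invariant under
$v\mapsto v^{-1}$, so the degrees add up to zero.
\end{proof}

\begin{lem}[duality]\label{lem:dual}
There are finite dimensional graded $W$-modules $G$ and $G'$ such that
$\TT(X)\simeq R\otimes G$ and $\TT(X^\vee)\simeq R\otimes G'$, compatibly with $R$,
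$W$ and the grading, and $G'_{-j}\simeq G_j$ for all $j$.
\end{lem}

\begin{proof}
Let $\{x_i\}$ be a $\KK'$-basis of $X_0$ and $\{x_i^*\}$ the dual basis of
$(X^\vee)_0$. The formula
\[
 (T,T')=\sum_w\sum_iT_w(x_i)\,T'_w(x_i^*)
\]
defines a non-degenerate $\KK$-bilinear pairing of $\mathbb T(X)$ with
$\mathbb T(X^\vee)$. Since $W$ permutes the components, $(uT,uT')=u(T,T')$ for
$u\in W$.

Let $\psi\in\Hom(BX,B)$ and $\psi'\in\Hom(B'X^\vee,B')$ be homogeneous. Using the
coevaluation $A\to X^\vee X$, define an $R$-linear endomorphism of $\Hom(B',B)$ by
sending $g$ to the composite
\[
 B'\longrightarrow B'X^\vee X\xrightarrow{\psi'\otimes1}B'X
 \xrightarrow{g\otimes1}BX\xrightarrow{\ \psi\ }B .
\]
After localization $\Hom(B',B)$ becomes $\bigoplus_w\Hom_\KK({B'}^w,B^w)$. The
diagonal block of our endomorphism at $w$ is
\[
 g\longmapsto\sum_i\psi(\,\cdot\otimes x_i)\circ g\circ\psi'(\,\cdot\otimes x_i^*).
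\]
So its trace is $(T_\psi,T_{\psi'})$. As $\Hom(B',B)$ is graded free, this trace
lies in $R$ and is homogeneous of degree $\deg\psi+\deg\psi'$.

Apply Lemma~\ref{lem:basis} to $X$ and to $X^\vee\simeq B_{p^{-1}}$. The Gram
determinant of the two bases is a non-zero homogeneous element of $R$ of degree
zero. So the Gram matrix is invertible over $R$. Any element of $\TT(X)$ has
pairings in $R$ with the second basis, and is therefore an $R$-linear combination
of the first. The same holds with $X$ and $X^\vee$ exchanged. Thus both modules
are free and the pairing between them is perfect.

Let $G$ and $G'$ be graded $W$-stable complements of $R_+\TT(X)$ and
$R_+\TT(X^\vee)$. Reducing the pairing modulo $R_+$ gives $G'_{-j}\simeq G_j^*$.
Representations of a Weyl group are self-dual, so $G_j^*\simeq G_j$.
\end{proof}

Let $\delta\in R$ be the product of the positive roots of $\Sigma_\lambda$, and put
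$\partial f=\delta^{-1}\sum_{u\in W}\sgn(u)\,uf$. Let $\partial_\lambda:R\to A$ be
the same operator for $W_\lambda$. It is $A$-linear, surjective and of degree
$-2d$. We have $\partial=\partial^\lambda\partial_\lambda$, where
$\partial^\lambda:A\to R^W$ is a Frobenius form (\cite{De}). This means that
composition with $\partial^\lambda$ is a bijection
$\Hom_A(Z,A)\to\Hom_{R^W}(Z,R^W)$ for every $A$-module $Z$. If $Z$ is an
$(A,A)$-bimodule, bimodule homomorphisms correspond to the forms which take equal
values on $cz$ and $zc$. So we can define $\tau:\TT(X)\to\Hom(X,A)$ by
\[
 \partial^\lambda\circ\tau(T)=\partial\circ T .
\]

\begin{lem}\label{lem:sign}
$\tau$ restricts to a bijection of degree $-2d$ from the space $\TT(X)^{\sgn}$ of
$W$-antiinvariants onto $\Hom(X,A)$. The same holds for $X^\vee$.
\end{lem}

\begin{proof}
If $T$ is antiinvariant, then $\partial\circ T=|W|\delta^{-1}T$. This gives
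injectivity. Let $\phi\in\Hom(X,A)$ and choose $f\in R$ with
$\partial_\lambda f=1$. For $B=R$ and $\psi(b\otimes x)=bf\phi(x)$ we have
$T_\psi=f\phi$, so $\tau(T_\psi)=\phi$. Since $\tau(uT)=\sgn(u)\tau(T)$, the
antiinvariant component of $T_\psi$ has the same image.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
By Lemma~\ref{lem:dual},
\[
 \TT(X)^{\sgn}=\bigoplus_{k,j}\bigl(S^k(\fa)\otimes G_j\bigr)^{\sgn}.
\]
Suppose the summand indexed by $(k,j)$ is non-zero. Then so is
$(S^k(\fa)\otimes G'_{-j})^{\sgn}$. Lemma~\ref{lem:sign} and (S1), applied to $X$
and to $X^\vee$, give
\[
 2k+j-2d>0\qquad\text{and}\qquad2k-j-2d>0 .
\]
Hence $k>d$, and $\TT(X)^{\sgn}\subset S^{d+1}(\fa)\,\TT(X)$. So every element of
$\Hom(X,A)$ is a sum of terms $\tau(fT_\psi)$ with $f\in S^{d+1}(\fa)$ and
$\psi\in\Hom(BX,B)$. A trace depends only on the diagonal blocks, so we may assume
$B=B_y$.

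Consider the $(A,A)$-bimodule $B^\vee\otimes_RB=\End_R(B)$. The map
$\iota(x)=\psi(\,\cdot\otimes x)$ is a bimodule homomorphism $X\to\End_R(B)$. By
the Frobenius property there is a bimodule homomorphism
$\epsilon:\End_R(B)\to A$ with
$\partial^\lambda\circ\epsilon=\partial\circ\Tr_R$. Then
$\tau(fT_\psi)=\epsilon\circ(1\otimes f)\circ\iota$, which is of the form
\eqref{eq:factor}.
\end{proof}

\end{document}
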